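\documentclass{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{klem}[thm]{Key Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\pmp}{p{$.$}m{$.$}p{$.$}}
\newcommand{\vbl}{\mathrm{vbl}}

\begin{document}

\title[Continuous factors of a zero entropy subshift]{Every action of a non-amenable group is a continuous factor of a zero entropy subshift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{non-amenable, factor, Rokhlin entropy, subshift, Lov\'asz local lemma}
\subjclass[2020]{37A15; 37A35, 37B10, 37B40}

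\begin{abstract}
Seward proved that for each countable non-amenable group $G$ there is an integer $n$ such that every probability-measure-preserving action of $G$ is a factor of an invariant measure on $n^G$, and every continuous action on a compact metrizable space is a factor of a subshift of $n^G$. We show that a single zero entropy subshift $Y \subseteq 2^G$ serves for both statements. It factors continuously onto the full shift with Cantor alphabet, and every invariant measure lifts through this one factor map. The lifts inherit ergodicity, weak mixing, mixing and spectral gap. In particular, every continuous action of $G$ on a compact metrizable space has a binary symbolic extension of zero entropy to which all of its invariant measures lift.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a countably infinite group and let $\N = \{0, 1, 2, \ldots\}$. We regard $2 = \{0,1\}$ both as an alphabet and as a field, and we identify points of $2^G$ with subsets of $G$. For a compact metrizable space $A$, the group acts on $A^G$ by $(g \cdot x)(h) = x(g^{-1}h)$. A \emph{subshift} is a non-empty closed invariant subset of $A^G$ with $A$ finite, and a \emph{Bernoulli shift} is $A^G$ with a product measure $\kappa^G$. A \emph{continuous factor map} is a continuous equivariant surjection. A measure $\mu$ \emph{lifts} to $\nu$ through a map $\pi$ if $\pi_* \nu = \mu$.

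If $G \acts X$ is a Borel action on a standard Borel space and $\theta : X \to 2^\N$ is a Borel injection, then $x \mapsto (\theta(g^{-1} \cdot x))_{g \in G}$ embeds $X$ equivariantly into $(2^\N)^G$. Up to isomorphism, the probability-measure-preserving (\pmp) actions of $G$ are therefore the invariant probability measures on $(2^\N)^G$.

For a finite set $K \subseteq G$, call $y \subseteq G$ \emph{$K$-separated} if the sets $gK$, $g \in y$, are pairwise disjoint. Call a subshift $Y$ \emph{thin} if, for every finite $K$, it is topologically conjugate to a subshift of $2^G$ all of whose points are $K$-separated. This is a strong form of zero entropy. Every invariant probability measure on a thin subshift has two-piece generating partitions of arbitrarily small Shannon entropy, so it has zero Rokhlin entropy (Lemma \ref{LEM THIN}). If $G$ is sofic, then a thin subshift has sofic topological entropy at most $0$ for every sofic approximation.

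Factor maps cannot increase entropy when $G$ is amenable, but Ornstein and Weiss \cite{OW87} observed that they can when $G$ is a free group of rank two. Seward \cite{Se14} proved that for every non-amenable $G$ there is an integer $n$ such that each {\pmp} action is a factor of an invariant measure on $n^G$, together with a topological analogue. The two statements have since been improved separately. In the measurable setting, Bowen \cite[Theorem 1.2]{Bo16} showed that every free ergodic action has an extension of zero Rokhlin entropy, which gives $n = 2$ by the finite generator theorem of \cite{Se19}. He also showed that all non-trivial Bernoulli shifts over $G$ factor onto one another \cite{Bo19}. In the topological setting, Dong and Dong \cite[Section 4]{DD26}, adapting a construction which they attribute to Salo, recently showed that $2^G$ factors continuously onto $(2^\N)^G$. Thus $n = 2$ there as well.

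Bowen's extensions are built one measure at a time, and his factor maps are only measurable. The map of Dong and Dong is continuous, but it rests on a matching of $G$ into a sparse subset of itself. Such a matching cannot be chosen in an invariant random way, and no lifting of measures is claimed in \cite{DD26}. Our main theorem gives continuity, lifting and zero entropy at once, with one subshift and one map.

\begin{thm} \label{INTRO MEAS}
Let $G$ be a countable non-amenable group. There are a thin subshift $Y \subseteq 2^G$ and a continuous factor map $\pi : Y \to (2^\N)^G$ through which every invariant probability measure $\mu$ on $(2^\N)^G$ lifts to an invariant probability measure $\nu$ on $Y$. The lifts can be chosen so that
\begin{enumerate}
\item[(i)] the map $\mu \mapsto \nu$ is affine and weak$^*$ continuous;
\item[(ii)] the Koopman representation of $G$ on $L^2(\nu) \ominus L^2(\mu)$ embeds into a countable multiple of the left regular representation.
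\end{enumerate}
\end{thm}

Neither the alphabet nor the entropy can be lowered, and the statement fails for every amenable group. Even if the topology is ignored, clause (ii) goes beyond \cite[Theorem 1.2]{Bo16}.

\begin{cor} \label{INTRO COR}
With $G$ and $Y$ as above, every {\pmp} action $G \acts (X, \mu)$ is a factor of an essentially free action $G \acts (Y, \nu)$ of zero Rokhlin entropy. If $G \acts (X,\mu)$ is ergodic, weakly mixing or mixing, or has spectral gap, then so does $G \acts (Y, \nu)$.
\end{cor}

The topological version is the following. The last clause is what gives the entropy bound its content, since a non-amenable group has subshifts with no invariant measures at all.

\begin{thm} \label{INTRO TOP}
With $G$ and $Y$ as above, let $G \acts X$ be a continuous action on a non-empty compact metrizable space. Then there are a thin subshift $Y_X \subseteq Y$ and a continuous factor map $Y_X \to X$ through which every invariant probability measure on $X$ lifts to an invariant probability measure on $Y_X$.
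\end{thm}

The same subshift accommodates measures which are not invariant. Compare \cite[Theorem 1.3]{Se14}, which holds for all infinite groups but does not preserve the Radon--Nikodym cocycle.

\begin{thm} \label{INTRO QI}
With $G$ and $Y$ as above, let $G \acts X$ be a Borel action on a standard Borel space and let $\mu$ be a $\sigma$-finite quasi-invariant measure on $X$. Then there are a quasi-invariant measure $\nu$ on $Y$ and an almost everywhere defined equivariant Borel map $p : Y \to X$ such that $p_* \nu = \mu$ and $\frac{d g_*\nu}{d\nu} = \frac{d g_*\mu}{d\mu} \circ p$ for all $g \in G$.
\end{thm}

These results rest on a key lemma. It provides an invariant random sparse subset of $G$, together with a local linear code that carries bits stored on this subset onto all of $2^G$. The description of the code is itself sparse. We apply the lemma at infinitely many scales and require each scale to store the two adjacent ones. Then any one scale determines all the others, which makes the subshift thin. The requirement is a system of linear equations, and Haar measure on the solution set provides the lifts.

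Several ingredients come from earlier work. Lifting measures through a linear map that depends on an auxiliary action is the method of \cite{Se14}, and \cite{Bo16} reaches zero entropy by an inverse limit of actions of small entropy. Bartholdi \cite{Ba19} derived injective linear cellular automata from non-amenability. Their duals are surjective homomorphisms between full shifts that enlarge the alphabet, so they lift all invariant measures, but the initial alphabet is large and depends on $G$. Our two-point markers are those of \cite{DD26}. Deducing linear independence from unique neighbors is familiar from expander codes \cite{SS96}, and we shorten the description of the code by two-point sampling \cite{CG89}. The local lemma was applied to the expansion of connected sets in \cite{BL06, BFK22}, and equivariant versions of the Moser--Tardos algorithm are due to Kun \cite{Ku13} and Bernshteyn \cite{Be19}.

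One natural strengthening remains out of our reach. We do not know whether every non-amenable group has an exact analogue of the Ornstein--Weiss map, namely a continuous equivariant homomorphism from $2^G$ onto $(2 \times 2)^G$. We do not even know whether some continuous equivariant map carries the first uniform Bernoulli measure to the second.

Section \ref{SEC KEY} proves the key lemma and Section \ref{SEC Y} constructs $Y$. The measure-theoretic statements are deduced in Section \ref{SEC MEAS} and the topological one in Section \ref{SEC TOP}. From now on $G$ is a countable non-amenable group.

\section{The key lemma} \label{SEC KEY}

In the statement below, a point $z \in Z$ describes a set of storage sites $D(z)$ and a matrix $L_z$. Each storage site has room for three further bits.

\begin{klem} \label{KLEM}
Let $K \subseteq G$ be finite. There are a subshift $Z \subseteq 2^G$, a continuous equivariant map $D : Z \to 2^G$, elements $d_{-1}, d_0, d_1 \in G$, a finite set $T \subseteq G$, and matrices $L_z : G \times G \to 2$ for $z \in Z$, with the following properties.
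\begin{enumerate}
\item[(a)] $Z$ carries an invariant probability measure $\zeta$ which is a factor of a Bernoulli shift.
\item[(b)] For $z \in Z$, the sets $z$, $D(z)d_{-1}$, $D(z)d_0$, $D(z)d_1$ are pairwise disjoint. For each triple $w = (w_{-1}, w_0, w_1)$ of subsets of $D(z)$, the set
$$[z, w] = z \cup w_{-1} d_{-1} \cup w_0 d_0 \cup w_1 d_1$$
is $K$-separated. The map $(z, w) \mapsto [z, w]$ is injective.
\item[(c)] Each entry $L_z(g, h)$ is a continuous function of $z$, and it vanishes unless $h \in D(z)$ and $g \in hT$. Also $L_{\gamma \cdot z}(\gamma g, \gamma h) = L_z(g, h)$ for all $\gamma \in G$.
\item[(d)] For $z \in Z$ and finite $F \subseteq G$, there are at least $2|F|$ elements $h \in G$ with $\sum_{g \in F} L_z(g, h) = 1$ in the field $2$.
\end{enumerate}
\end{klem}

The proof compares two growth rates. A storage site which holds $m$ bits has to be separated from the other sites by a set of size polynomial in $m$. Because of the spectral gap of $G$, its column of $L_z$ can then be described with $O(\log m)$ bits. We begin with the shape of a storage site.

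\begin{lem} \label{LEM MARK}
Let $K \subseteq G$ be finite with $1_G \in K$, and let $m \in \N$. There is a $K$-separated set $W = \{1_G, a, b_1, \ldots, b_m\}$ with $m + 2$ elements such that $1_G$ is the only $w \in W$ with $wa \in W$.
\end{lem}

\begin{proof}
Infinitely many $a \in G$ satisfy $a^2 \neq 1_G$. Suppose not. Given $g, h \in G$, we could choose $t$ so that $t$, $gt$, $ht$ and $ght$ all have trivial square. Conjugation by $t$ would invert $g$, $h$ and $gh$, which forces $gh = hg$. So $G$ would be abelian, and hence amenable.

Choose $a \notin KK^{-1}$ with $a^2 \neq 1_G$. The set $\{1_G, a\}$ has the required properties. If a finite set $W'$ has them, then so does $W' \cup \{b\}$ for every $b \notin W'KK^{-1} \cup W'a \cup W'a^{-1}$.
\end{proof}

We next define the possible columns. By Kesten's criterion \cite{Ke59}, there is a finite symmetric subset of $G$ such that the average of the corresponding right translations of $\ell^2(G)$ has norm less than $1$. This remains true if we add copies of $1_G$ until the number of terms is a power of two. Taking a power of the resulting operator, we obtain $c \geq 1$ and a map $\sigma : 2^c \to G$ such that
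$$(Pf)(g) = 2^{-c} \sum_{i \in 2^c} f(g \sigma(i))$$
has norm at most $1/2$ on $\ell^2(G)$. Here $2^c$, as a set, means $\{0,1\}^c$. Fix $c$ and $\sigma$.

For the next two lemmas, fix an integer $n \geq 3$ and a set $E \subseteq G$ with $1 \leq |E| \leq 2^n$. Put $r = (2c+1)n$ and $q = 2^r$. Choose a surjection $e : 2^n \to E$, and identify the underlying set of the field $\Fq$ with $2^n \times (2^c)^{2n}$ in any way. Define $\tau : \Fq \to G$ by
$$\tau(i_0, i_1, \ldots, i_{2n}) = e(i_0) \sigma(i_1) \cdots \sigma(i_{2n}),$$
and set $T = \tau(\Fq)$. Choose $J \subseteq \Fq$ with $|J| = 2^{2n}$.

A \emph{labeling} is a map $\xi = (\alpha, \beta) : G \to \Fq^2$. For $h \in G$, $D \subseteq G$ and finite $F \subseteq G$, let
\begin{align*}
N_\xi(h, F) & = \big| \{ s \in J : h \, \tau(\alpha(h) + s \beta(h)) \in F \} \big|, \\
U_{D, \xi}(F) & = \big| \{ h \in D : N_\xi(h, F) \text{ is odd} \} \big|.
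\end{align*}
Only sites $h \in D \cap FT^{-1}$ contribute to $U_{D,\xi}(F)$. We say that $\xi$ is \emph{good for $D$} if $U_{D, \xi}(F) \geq 2|F|$ for all finite $F \subseteq G$.

\begin{lem} \label{LEM PROB}
Suppose that $DE = G$ and that the labels $\xi(h)$ are independent and uniformly distributed. Then for every finite $F \subseteq G$,
$$\Prb \big( U_{D, \xi}(F) < 2|F| \big) \leq \exp(-2^{n-4} |F|).$$
\end{lem}

\begin{proof}
For $h \in G$ set
$$f(h) = \frac{1}{q} \big| \{ i \in \Fq : h \tau(i) \in F \} \big| = 2^{-n} \sum_{i_0 \in 2^n} (P^{2n} 1_F)(h e(i_0)).$$
The function $P^{2n} 1_F$ is non-negative and has sum $|F|$. Since $DE = G$ and $\|P\| \leq 1/2$, we get
\begin{equation} \label{EQ MOM}
\sum_{h \in D} f(h) \geq 2^{-n} |F| \qquad \text{and} \qquad \sum_{h \in G} f(h)^2 \leq \| P^{2n} 1_F \|_2^2 \leq 2^{-4n} |F|.
\end{equation}

Write $N_h = N_\xi(h, F)$. For fixed $h$, the field elements $\alpha(h) + s\beta(h)$, $s \in J$, are uniformly distributed and pairwise independent. Therefore $\E N_h = 2^{2n} f(h)$ and $\E N_h(N_h - 1) \leq 2^{4n} f(h)^2$. For an integer $N \geq 0$, the quantity $N - N(N-1)$ equals $1$ if $N = 1$ and is at most $0$ otherwise. Hence
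$$\Prb(N_h \text{ is odd}) \geq \Prb(N_h = 1) \geq 2^{2n} f(h) - 2^{4n} f(h)^2.$$
Summing over $h \in D$ and using \eqref{EQ MOM}, we find that $U = U_{D,\xi}(F)$ satisfies
$$\E U \geq (2^n - 1)|F| \geq 2^{n-1}|F| \geq 4|F|.$$
Now $U$ is a finite sum of independent indicator variables, so the Chernoff bound gives $\Prb(U \leq \frac{1}{2} \E U) \leq \exp(-\frac{1}{8} \E U)$. The lemma follows.
\end{proof}

To control all finite sets $F$ at once we use the following theorem. For an event $B$ determined by finitely many independent variables, $\vbl(B)$ denotes the smallest set of variables which determines it.

\begin{thm}[Moser--Tardos {\cite[Theorem 1.2 and Section 2]{MT10}}] \label{THM MT}
Let $\mathcal{B}$ be a finite family of events determined by finitely many independent random variables. Suppose that $\omega : \mathcal{B} \to (0,1)$ satisfies
$$\Prb(B) \leq \omega(B) \prod_{B' \neq B, \ \vbl(B') \cap \vbl(B) \neq \emptyset} (1 - \omega(B')) \qquad \text{for all } B \in \mathcal{B}.$$
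Sample all of the variables. As long as some event of $\mathcal{B}$ occurs, pick one such event $B$, by any rule, and replace the variables in $\vbl(B)$ by fresh samples. Then the expected number of times that a given $B$ is picked is at most $\omega(B)/(1 - \omega(B))$.
\end{thm}

We say that a random configuration on $G$ is a factor of a Bernoulli shift if it is the image of a Bernoulli shift under an equivariant Borel map.

\begin{lem} \label{LEM LLL}
Assume that $2^{n-4} \geq 5r + 2$. Let $D \subseteq G$ be a random set which is a factor of a Bernoulli shift and satisfies $DE = G$ almost surely. Then there is a random labeling $\xi$ such that the pair $(D, \xi)$ is a factor of a Bernoulli shift and $\xi$ is almost surely good for $D$.
\end{lem}

\begin{proof}
Join distinct $g, g' \in G$ by an edge if $gT^{-1} \cap g'T^{-1} \neq \emptyset$. This graph has degree at most $q^2$. Let $\cF$ be the collection of its non-empty finite connected sets. The quantity $U_{D,\xi}(F)$ is additive over the connected components of $F$. It therefore suffices to avoid the events
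$$B_F = \{ \xi : U_{D, \xi}(F) < 2|F| \}, \qquad F \in \cF.$$
For fixed $D$, the event $B_F$ is determined by the labels on $FT^{-1}$. Say that $F, F' \in \cF$ \emph{overlap} if $FT^{-1} \cap F'T^{-1} \neq \emptyset$, and put $\omega(F) = q^{-5|F|}$.

A connected set of size $i$ containing a given vertex is the range of a walk of length $2(i-1)$ from that vertex, so there are at most $q^{4(i-1)}$ such sets. Also, $h \in FT^{-1}$ if and only if $F$ meets $hT$. Thus for every $h \in G$,
\begin{equation} \label{EQ SUM}
\sum_{F \in \cF \,:\, h \in FT^{-1}} \omega(F) \leq \sum_{i \geq 1} q \cdot q^{4(i-1)} \cdot q^{-5i} \leq \frac{1}{q}.
\end{equation}
Since $|FT^{-1}| \leq q|F|$ and $1 - t \geq e^{-2t}$ for $0 \leq t \leq 1/2$, it follows that
\begin{equation} \label{EQ PROD}
\prod_{F' \text{ overlapping } F} (1 - \omega(F')) \geq e^{-2|F|}.
\end{equation}
By Lemma \ref{LEM PROB} and our assumption on $n$, we have $\Prb(B_F) \leq \omega(F) e^{-2|F|}$ whenever $DE = G$. So Theorem \ref{THM MT} applies to every finite subfamily of the events $B_F$.

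We now run the algorithm equivariantly. Independently of each other and of the Bernoulli shift which produces $D$, take uniform labels $\xi_t(h)$ for $t \geq 0$ and $h \in G$, and bits $\eta_t(F, g)$ for $t \geq 1$ and $g \in F \in \cF$, each bit being $1$ with probability $q^{-5}$. The group acts freely on the indices of these variables, so altogether we again have a Bernoulli shift. Call $F$ \emph{active} at time $t$ if $\eta_t(F, g) = 1$ for all $g \in F$. This has probability $\omega(F)$. Call $F$ \emph{selected} at time $t$ if it is active and overlaps no other active set. By \eqref{EQ PROD} this has positive probability, so almost surely every $F \in \cF$ is selected infinitely often.

Start from the labeling $\xi_0$. At time $t \geq 1$, consider each selected $F$ for which the current labeling lies in $B_F$, and \emph{resample} $F$ by giving each site $h \in \vbl(B_F)$ the new label $\xi_t(h)$. Sets selected at the same time do not overlap, so these changes do not interfere with one another.

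We claim that the expected number of times $F$ is resampled is at most $2\omega(F)$. Condition on $D$ and on all the bits $\eta_t$. Call $(F', t')$ an \emph{operation} if $F'$ is selected at time $t'$. Say that $(F'', t'')$ \emph{precedes} $(F', t')$ if $t'' < t'$ and $F''$ overlaps $F'$. At each time a given site lies in $F''T^{-1}$ for at most one selected $F''$, so only finitely many operations precede a given one. Hence, for each $t$, the operations $(F, s)$ with $s \leq t$ lie in a finite set $\mathcal{O}$ of operations which is closed under taking predecessors. Perform only the operations in $\mathcal{O}$, in order of time. By induction, each of them has the same outcome as in the full process. This restricted process is the beginning of a run of the algorithm in Theorem \ref{THM MT} for a finite family of events. So the expected number of resamplings of $F$ up to time $t$ is at most $\omega(F)/(1 - \omega(F)) \leq 2\omega(F)$. Letting $t \to \infty$ proves the claim.

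By the claim and \eqref{EQ SUM}, almost surely each label changes only finitely often. Let $\xi$ be the limit labeling. It is an equivariant Borel function of our variables. If $\xi \in B_F$, then the current labeling lies in $B_F$ at all large times, so $F$ is resampled infinitely often. This has probability zero, and hence $\xi$ is almost surely good for $D$.
\end{proof}

\begin{proof}[Proof of Key Lemma \ref{KLEM}]
After enlarging $K$ we may assume that $1_G \in K$. Since $r = (2c+1)n$ is linear in $n$, we can choose $n \geq 3$ with
$$2^{n-4} \geq 5r + 2 \qquad \text{and} \qquad 2^n \geq (2r+5)^2 (|K|+1)^2.$$
Let $W$ and $a$ be given by Lemma \ref{LEM MARK} with $m = 2r + 3$, and rename $b_{2r+1}, b_{2r+2}, b_{2r+3}$ as $d_{-1}, d_0, d_1$. Set $V = WK \cup Wa$ and $E = VV^{-1}$. Then $|E| \leq 2^n$. Define $\tau$, $T$ and $J$ as above for this $n$ and $E$.

Suppose that $D$ is $V$-separated and that $D\{1_G, a\} \subseteq y \subseteq DW$. The sets $hW$, $h \in D$, are disjoint. The set $y$ is $K$-separated, because $W$ is $K$-separated and $WK \subseteq V$. Moreover
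\begin{equation} \label{EQ READ}
D = \{ g \in G : g \in y \text{ and } ga \in y \}.
\end{equation}
Indeed, if $g = hw$ and $ga = h'w'$ with $h, h' \in D$ and $w, w' \in W$, then $ga \in hV \cap h'V$. So $h = h'$ and $wa = w'$, which gives $w = 1_G$.

Fix a bijection $S$ from $\Fq^2$ to the set of subsets of $\{b_1, \ldots, b_{2r}\}$. For a $V$-separated set $D$ and a labeling $\xi$, put
$$z(D, \xi) = \bigcup_{h \in D} h \big( \{1_G, a\} \cup S(\xi(h)) \big).$$
The pairs $(D, \xi)$ with $D$ being $V$-separated and $\xi$ good for $D$ form a compact invariant set. Let $Z$ be its image under this continuous equivariant map. By \eqref{EQ READ}, the set $D$ and the labels on $D$ can be read off from $z = z(D,\xi)$ by a local rule. This defines $D(z)$. The same rule recovers $z$ from $[z, w]$, and then $w$ is recovered as well. This proves (b).

For $h \in D(z)$ let $L_z(g, h)$ be the parity of $N_\xi(h, \{g\})$, and for $h \notin D(z)$ let $L_z(g,h) = 0$. Then (c) holds. For $h \in D(z)$, the sum $\sum_{g \in F} L_z(g,h)$ is the parity of $N_\xi(h, F)$, so (d) says exactly that $\xi$ is good for $D$.

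It remains to prove (a), which also shows that $Z$ is non-empty. Give the elements of $G$ independent uniform weights in $[0,1]$, and call distinct $g, h$ neighbors if $gV \cap hV \neq \emptyset$. The degree is bounded, so almost surely the weights are distinct and there is no infinite path along which they decrease. We may therefore define $D$ recursively, putting $g \in D$ if and only if no neighbor of $g$ with smaller weight lies in $D$. Then $D$ is a maximal $V$-separated set, so $DE = G$. Let $\xi$ be given by Lemma \ref{LEM LLL}, and let $\zeta$ be the law of $z(D, \xi)$.
\end{proof}

\section{A universal thin subshift} \label{SEC Y}

Fix finite sets $K_0 \subseteq K_1 \subseteq \cdots$ with union $G$. Apply Key Lemma \ref{KLEM} to each $K_k$, and mark the resulting objects with the index $k$. In this section and the next we write
$$Z = \prod_{k \in \N} Z_k, \qquad \zeta = \prod_{k \in \N} \zeta_k, \qquad I = \N \times \{-1, 0, 1\} \times G.$$
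The measure $\zeta$ is a factor of a Bernoulli shift. The group acts freely on $I$ through the last coordinate, and hence it acts on $2^I$. For $z = (z_k) \in Z$ let
$$I(z) = \{ (k, j, h) \in I : h \in D_k(z_k) \}.$$
A vector $w \in 2^I$ supported on $I(z)$ specifies three subsets $\{h : w(k,j,h) = 1\}$ of $D_k(z_k)$ for each $k$. Denote this triple by $w_k$, and put
$$y_k = [z_k, w_k] \in 2^G \quad (k \in \N), \qquad y_{-1} = 0.$$

Let $\Omega$ be the set of $(x, z, w) \in (2^\N)^G \times Z \times 2^I$ such that $w$ is supported on $I(z)$ and, for all $(k, j, g) \in I$,
\begin{equation} \label{EQ SYS}
\sum_{h \in G} L_{k, z_k}(g, h) \, w(k, j, h) =
\begin{cases}
x(g)(k) & \text{if } j = 0, \\
y_{k+j}(g) & \text{if } j = \pm 1.
\end{cases}
\end{equation}
By Key Lemma \ref{KLEM}(c), the sums are finite and $\Omega$ is compact and invariant.

\begin{lem} \label{LEM INJ}
For each $k \in \N$, the map $(x, z, w) \mapsto y_k$ is a continuous equivariant injection of $\Omega$ into $2^G$, and its values are $K_k$-separated.
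\end{lem}

\begin{proof}
Only injectivity needs comment. By Key Lemma \ref{KLEM}(b), $y_k$ determines $z_k$ and $w_k$. By \eqref{EQ SYS} it then determines $y_{k-1}$, $y_{k+1}$ and all of the bits $x(g)(k)$. Induction in both directions shows that $y_k$ determines $(x, z, w)$.
\end{proof}

Let $Y \subseteq 2^G$ be the image of $\Omega$ under $y_0$. Since $\Omega$ is compact, we may identify $Y$ with $\Omega$, and we define $\pi(x, z, w) = x$. We will see in a moment that $\Omega$ is non-empty. Lemma \ref{LEM INJ} then shows that $Y$ is a thin subshift.

For fixed $x$ and $z$, we view \eqref{EQ SYS} as a linear system in the unknowns $w(i')$, $i' \in I(z)$. By Key Lemma \ref{KLEM}(b), for $l \in \N$ we have
$$y_l(g) = z_l(g) + \sum_{j' \in \{-1,0,1\}} w(l, j', g d_{l,j'}^{-1}),$$
and at most one of the three indices in the sum lies in $I(z)$. Moving this unknown to the left, we can write equation number $i \in I$ of \eqref{EQ SYS} as
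$$\sum_{i' \in I} M_z(i, i') \, w(i') = t_{x,z}(i).$$
Here $M_z(i, i') = 0$ for $i' \notin I(z)$, and $t_{x,z}(k, j, g)$ is $x(g)(k)$ if $j = 0$ and $z_{k+j}(g)$ if $j = \pm 1$, with $z_{-1} = 0$. All of these coefficients depend continuously on $(x, z)$. Whatever $z$ may be, the row of $M_z$ with index $i = (k,j,g)$ is supported on the finite set
$$R(i) = \{ (k, j, h) : h \in gT_k^{-1} \} \cup \{ (k+j, j', g d_{k+j, j'}^{-1}) : j' = -1, 0, 1 \},$$
where the second part is omitted if $j = 0$ or $k + j < 0$. Each element of $I$ lies in only finitely many of the sets $R(i)$.

For finite $v \subseteq I$, put $R(v) = \bigcup_{i \in v} R(i)$, and let $M_z^* v \subseteq R(v) \cap I(z)$ be the support of the sum of the rows indexed by $v$. Join distinct $i_1, i_2 \in I$ by an edge if $R(i_1) \cap R(i_2) \neq \emptyset$. This graph is locally finite. For finite $u \subseteq I$ and $m \in \N$, let $C(u, m)$ be the union of all connected sets $v$ with $|v| \leq m$ and $R(v) \cap u \neq \emptyset$. The set $C(u,m)$ is finite and does not depend on $z$.

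\begin{lem} \label{LEM EXP}
Let $z \in Z$ and let $v \subseteq I$ be finite. Then $|M_z^* v| \geq |v|$. Moreover, $M_z^* v$ is the disjoint union of the non-empty sets $M_z^* v'$, where $v'$ runs over the connected components of $v$.
\end{lem}

\begin{proof}
Equations with different pairs $(k, j)$ have disjoint sets of unknowns on the left side of \eqref{EQ SYS}. By Key Lemma \ref{KLEM}(d), applied for each pair $(k,j)$, the sum of the left sides of the equations in $v$ involves at least $2|v|$ unknowns. Each right side contains at most one unknown, so at most $|v|$ of them are cancelled. This proves the inequality. The second statement follows because the sets $R(v')$ are pairwise disjoint.
\end{proof}

In particular the rows of $M_z$ are linearly independent. So every finite part of the system has a solution, and by compactness the whole system has a solution. Thus $\pi$ is surjective. For each $(x,z)$ the solutions form a coset of the compact group $\ker M_z \leq 2^{I(z)}$. Let $\lambda_{x,z}$ be the Haar probability measure of this coset, viewed as a measure on $2^I$. The uniqueness of Haar measure gives $g_* \lambda_{x,z} = \lambda_{g \cdot x, g \cdot z}$.

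For finite $u \subseteq I$, let $\chi_u(w) = (-1)^{\sum_{i \in u} w(i)}$, and set
$$A_u = \{ z \in Z : \text{there is no finite } v \subseteq I \text{ with } M_z^* v = u \cap I(z) \}.$$
By Pontryagin duality, the characters of $2^{I(z)}$ which are trivial on $\ker M_z$ are exactly the finite sums of rows of $M_z$. This gives the following alternative.
\begin{equation} \label{EQ FOUR}
\begin{aligned}
& \text{If } z \in A_u, \text{ then } \textstyle\int \chi_u \, d\lambda_{x,z} = 0. \\
& \text{If } M_z^* v = u \cap I(z), \text{ then } \chi_u = (-1)^{\sum_{i \in v} t_{x,z}(i)} \text{ on the support of } \lambda_{x,z}.
\end{aligned}
\end{equation}

\begin{prop} \label{PROP KER}
The formula $\lambda_x = \int \delta_x \times \delta_z \times \lambda_{x,z} \, d\zeta(z)$ defines a weak$^*$ continuous map $x \mapsto \lambda_x$ from $(2^\N)^G$ to the probability measures on $Y$. It satisfies $\lambda_x(\pi^{-1}(x)) = 1$ and $g_* \lambda_x = \lambda_{g \cdot x}$ for all $x$ and $g$.
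\end{prop}

\begin{proof}
Fix a finite set $u \subseteq I$. If $M_z^* v = u \cap I(z)$, then by Lemma \ref{LEM EXP} each component $v'$ of $v$ has $|v'| \leq |u|$ and $R(v') \cap u \neq \emptyset$. So $v$ is contained in the finite set $C(u, |u|)$. By \eqref{EQ FOUR}, the integral $\int \chi_u \, d\lambda_{x,z}$ is therefore determined by $u \cap I(z)$ and by the equations indexed by $C(u,|u|)$. Hence it is a continuous function of $(x, z)$, and $A_u$ is clopen.

The functions $f(x, z) \chi_u(w)$, with $f$ continuous, span a dense subspace of the continuous functions on $\Omega$. It follows that $\lambda_x$ is well defined and depends continuously on $x$. It is supported on $\pi^{-1}(x)$ by construction. Equivariance follows from that of $\lambda_{x,z}$ and the invariance of $\zeta$.
\end{proof}

\section{Measure-theoretic theorems} \label{SEC MEAS}

We first check that thinness implies zero entropy, and we recall a standard criterion for containment in a multiple of the regular representation.

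\begin{lem} \label{LEM THIN}
Every invariant probability measure on a thin subshift has two-piece generating partitions of arbitrarily small Shannon entropy. If $G$ is sofic, then a thin subshift has sofic topological entropy at most $0$ for every sofic approximation.
\end{lem}

\begin{proof}
Let $K \subseteq G$ be finite with $|K| \geq 2$, and pass to a conjugate subshift of $2^G$ whose points are $K$-separated. The events $\{y : y(g^{-1}) = 1\}$, $g \in K$, are pairwise disjoint and have equal measure. So $y(1_G) = 1$ has probability at most $1/|K|$. The partition according to $y(1_G)$ is generating, and its Shannon entropy tends to $0$ as $|K| \to \infty$. The second statement follows, because sofic measure entropy is at most the Shannon entropy of any finite generating partition, and sofic topological entropy is the supremum of the measure entropies \cite{KL11}.
\end{proof}

\begin{lem} \label{LEM REG}
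Let $G$ act unitarily on a separable Hilbert space $H$. Suppose that $H$ is the closed linear span of vectors $\phi$ for which $g \mapsto \langle g \cdot \phi, \phi \rangle$ has finite support. Then $H$ embeds into a countable multiple of the left regular representation.
\end{lem}

\begin{proof}
For such a vector $\phi$, the matrix $(\langle h \cdot \phi, g \cdot \phi \rangle)_{g,h \in G}$ defines a bounded positive operator $Q$ on $\ell^2(G)$ which commutes with left translations. The vector $Q^{1/2} \delta_{1_G}$ has the same matrix coefficient as $\phi$. So the closed invariant subspace generated by $\phi$ embeds into $\ell^2(G)$. Countably many such subspaces $H_1, H_2, \ldots$ span $H$. If $P_i$ is the orthogonal projection onto $H_i$, then $\psi \mapsto (2^{-i} P_i \psi)_i$ is a bounded injective intertwiner from $H$ to $\bigoplus_i H_i$. The isometry in its polar decomposition is the required embedding.
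\end{proof}

For example, let $G \acts (X, \mu)$ be a {\pmp} action and let $(B, \kappa)$ be a Bernoulli shift. The space $L^2(\mu \times \kappa) \ominus L^2(\mu)$ is spanned by the functions $f \otimes \psi$ where $\psi$ has mean zero and depends on finitely many coordinates. So Lemma \ref{LEM REG} applies to it. Passing to an invariant subspace, we see that its conclusion also holds when $(B,\kappa)$ is a factor of a Bernoulli shift.

\begin{proof}[Proof of Theorem \ref{INTRO MEAS}]
Let $Y$ and $\pi$ be as in Section \ref{SEC Y}, and put $\nu = \int \lambda_x \, d\mu(x)$. By Proposition \ref{PROP KER}, $\nu$ is invariant, $\pi_* \nu = \mu$, and (i) holds.

For (ii), note that the law of $(x, z)$ under $\nu$ is $\mu \times \zeta$. The space $L^2(\mu \times \zeta) \ominus L^2(\mu)$ is covered by the preceding example. It remains to treat $H = L^2(\nu) \ominus L^2(\mu \times \zeta)$. By \eqref{EQ FOUR}, the orthogonal projection of $f(x,z) \chi_u(w)$ to $H$ is
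$$\phi = f(x,z) \, 1_{A_u}(z) \, \chi_u(w).$$
These functions, with $f$ continuous and $u \subseteq I$ finite, span $H$. By Lemma \ref{LEM REG} it suffices to show that $\langle g \cdot \phi, \phi \rangle = 0$ for all but finitely many $g$.

Set $C = C(u, 2|u|)$. Since $G$ acts freely on $I$, the set $gu$ is disjoint from $u \cup R(C)$ for all but finitely many $g$. Fix such a $g$. We claim that $A_u \subseteq A_{u \cup gu}$. Suppose that $M_z^* v = (u \cup gu) \cap I(z)$, and let $v_0$ be the union of those components $v'$ of $v$ for which $M_z^* v'$ meets $u$. By Lemma \ref{LEM EXP} these components have size at most $2|u|$, so $v_0 \subseteq C$. Thus $M_z^* v_0 \subseteq R(C)$ is disjoint from $gu$. Using Lemma \ref{LEM EXP} again we get $M_z^* v_0 = u \cap I(z)$, so $z \notin A_u$. This proves the claim.

The product $(g \cdot \phi) \overline{\phi}$ is a bounded function of $(x,z)$ times $1_{A_u}(z) \chi_{u \cup gu}(w)$. By the claim and \eqref{EQ FOUR}, its integral against each $\lambda_{x,z}$ is zero. Therefore $\langle g \cdot \phi, \phi \rangle = 0$.
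\end{proof}

\begin{proof}[Proof of Corollary \ref{INTRO COR}]
The product of $(X, \mu)$ with the uniform Bernoulli shift on $2^G$ is essentially free. Realize it as an invariant measure on $(2^\N)^G$, and let $\nu$ be the lift given by Theorem \ref{INTRO MEAS}. Then $G \acts (Y, \nu)$ is essentially free and factors onto $(X, \mu)$. It has zero Rokhlin entropy by Lemma \ref{LEM THIN}.

By clause (ii) and the example after Lemma \ref{LEM REG}, the Koopman representation on the mean zero functions in $L^2(\nu)$ is the direct sum of the corresponding representation for $\mu$ and a subrepresentation of a multiple of the regular representation. The matrix coefficients of the second summand vanish at infinity. It has no almost invariant vectors, since $G$ is non-amenable. So each of the four listed properties passes from $\mu$ to $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{INTRO QI}]
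Embed $X$ as an invariant Borel subset of $(2^\N)^G$. Put $\nu = \int \lambda_x \, d\mu(x)$, and let $p$ be the restriction of $\pi$ to $\pi^{-1}(X)$. Then $p_* \nu = \mu$, and Proposition \ref{PROP KER} gives
$$g_* \nu = \int \lambda_{g \cdot x} \, d\mu(x) = \int \frac{d g_* \mu}{d\mu}(x) \, \lambda_x \, d\mu(x) = \Big( \frac{d g_* \mu}{d\mu} \circ p \Big) \, \nu. \qedhere$$
\end{proof}

\section{The topological theorem} \label{SEC TOP}

We use the presentation of a compact action from \cite[Lemma 4.1]{Se14}, and we observe that it has an equivariant Borel section.

\begin{proof}[Proof of Theorem \ref{INTRO TOP}]
Fix a continuous surjection $\theta : 2^\N \to X$ \cite[Theorem 4.18]{K95}, and let
$$X' = \{ x' \in (2^\N)^G : \theta(x'(g)) = g^{-1} \cdot \theta(x'(1_G)) \text{ for all } g \in G \}.$$
This set is closed and invariant, and $p(x') = \theta(x'(1_G))$ defines a continuous equivariant map $p : X' \to X$. For $x \in X$ let $s(x)$ be the lexicographically least point of the compact set $\theta^{-1}(x)$. The map $s$ is Borel. Hence $\iota(x) = (s(g^{-1} \cdot x))_{g \in G}$ defines an equivariant Borel map $\iota : X \to X'$, and $p \circ \iota$ is the identity.

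Set $Y_X = \pi^{-1}(X')$. This is a subshift of $Y$, so it is thin, and $p \circ \pi : Y_X \to X$ is a continuous factor map. Let $\mu$ be an invariant probability measure on $X$. By Theorem \ref{INTRO MEAS}, the measure $\iota_* \mu$ lifts to an invariant probability measure $\nu$ on $Y$. This measure is supported on $Y_X$, and $(p \circ \pi)_* \nu = \mu$.
\end{proof}

Finally, each of the maps $y \mapsto \pi(y)(1_G)(k)$ depends on only finitely many coordinates of $y \in Y$, so it extends to a continuous function on $2^G$. Thus $\pi$ extends to a continuous factor map from the full shift $2^G$ onto $(2^\N)^G$. This recovers the theorem of \cite{DD26}, by a map through which every invariant probability measure lifts.

\end{document}
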